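\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\om}{\omega}
\newcommand{\al}{\alpha}
\newcommand{\sse}{\subseteq}
\newcommand{\re}{\restriction}
\newcommand{\cont}{\mathfrak{c}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\dn}{{\downarrow}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{question}[thm]{Question}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newtheorem*{claim}{Claim}

\begin{document}

\title{Universality of the Tukey order on ultrafilters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Assuming $\lozenge$, we show that Tukey reducibility of ultrafilters on $\om$ is a complete analytic quasi-order on the subsets of $\om_1$. In particular, the Tukey order on all directed sets of size continuum embeds into the Tukey order on ultrafilters, and so does every partial order of size at most $\cont^+$. Under $\lozenge$ and GCH, a partial order therefore embeds into the Tukey types of ultrafilters if and only if it has size at most $2^{\cont}$. Over a model of CH, any partial order whatsoever can be forced to embed without adding reals or collapsing cardinals.
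\end{abstract}

\maketitle

\section{Introduction}

Let $D$ and $D'$ be directed sets. A map from $D$ to $D'$ is a \emph{Tukey map} if it takes unbounded sets to unbounded sets. When there is such a map, $D$ is \emph{Tukey reducible} to $D'$, written $D\le_T D'$ \cite{Tukey}. The classes of the associated equivalence relation $\equiv_T$ are the \emph{Tukey types}. An ultrafilter on $\om$, ordered by $\supseteq$, is a directed set of size $\cont$. Isbell \cite{Isbell} constructed one whose type is the largest possible, that of $[\cont]^{<\om}$, and asked how many types ultrafilters have.

Todorcevic \cite{Tod} showed that there are at least $2^{\aleph_1}$ Tukey types of directed sets of size $\cont$, so one looks for classification theorems within natural subclasses. Following work of Milovich \cite{Mil}, Dobrinen and Todorcevic \cite{DT} began a systematic study of the subclass of ultrafilters. One of their main concerns was to find which partial orders embed into its Tukey types. Under CH they embedded antichains of size $2^{\cont}$, chains of length $\cont$, and the four-element Boolean algebra. Raghavan and Shelah \cite{RS} later embedded every partial order of size at most $\cont$, assuming Martin's Axiom for $\sigma$-centered posets, and Kuzeljevic and Raghavan \cite{KR} embedded the ordinal $\cont^+$, assuming CH. See \cite{KRsurvey} for a survey. Some hypothesis is needed, since Cancino-Manr\'iquez and Zapletal \cite{CZ} have shown it consistent that all nonprincipal ultrafilters on $\om$ have the same type.

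These embedding theorems are proved using p-points. A p-point has at most $\cont$ Tukey predecessors among ultrafilters \cite{DT}, and so does every basically generated ultrafilter \cite{RT}. In this respect these classes resemble the Rudin--Keisler order. They contain no decreasing chain of length $\cont^+$, and no increasing chain of length $\cont^++1$.

In this paper we solve the embedding problem for arbitrary ultrafilters under $\lozenge$. The answer is that the Tukey order on ultrafilters is as complicated as its definition permits.

Call a quasi-order $R$ on the subsets of $\om_1$ \emph{analytic} if there are a $\Sigma_1$ formula $\varphi$ and a set $z\sse\om_1$ such that
\[
x\mathrel{R}y\quad\text{iff}\quad H(\om_2)\models\varphi(x,y,z).
\]
Under CH this is the usual notion from generalized descriptive set theory. Examples include isomorphism and embeddability of structures of size $\aleph_1$, and inclusion modulo the nonstationary ideal. Under CH, Tukey reducibility of ultrafilters on $\om$ is another example.

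\begin{thm}\label{main}
Assume $\lozenge$. For every analytic quasi-order $R$ there are nonprincipal ultrafilters $\mathcal{V}_x$ on $\om$, for $x\sse\om_1$, such that
\[
x\mathrel{R}y\quad\text{if and only if}\quad \mathcal{V}_x\le_T\mathcal{V}_y .
\]
Moreover, for a fixed enumeration $\langle X_\al:\al<\om_1\rangle$ of the subsets of $\om$, whether $X_\al\in\mathcal{V}_x$ depends only on $x\cap\al$.
\end{thm}

Thus Tukey reducibility of ultrafilters is a \emph{complete} analytic quasi-order, with Lipschitz reductions.

\begin{cor}\label{cor.embed}
Assume $\lozenge$.
\begin{enumerate}
\item One can assign to each directed set $D$ of size at most $\cont$ an ultrafilter $\mathcal{V}_D$ on $\om$ so that $D\le_T D'$ if and only if $\mathcal{V}_D\le_T\mathcal{V}_{D'}$.
\item Every partial order of size at most $\cont^+$ embeds into the Tukey types of ultrafilters on $\om$, below a single type which is not the top one.
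\item If also $2^{\cont}=\cont^+$, then a partial order embeds into the Tukey types of ultrafilters on $\om$ if and only if it has size at most $2^{\cont}$.
\end{enumerate}
\end{cor}

\begin{cor}\label{cor.force}
Assume CH, and let $P$ be any partial order. There is a $\sigma$-closed, $\aleph_2$-c.c.\ forcing extension in which $P$ embeds into the Tukey types of ultrafilters on $\om$.
\end{cor}

By Corollary \ref{cor.embed}(1), the Tukey order on ultrafilters is, under $\lozenge$, no simpler than the Tukey order on all directed sets of size continuum. By Corollary \ref{cor.force}, there is no provable bound such as $\cont^+$ on the length of Tukey chains of ultrafilters.

The proof has three parts. In Section \ref{sec.ladders} we attach to suitable countable ordinals $\delta$ a very homogeneous ladder. In Section \ref{sec.construction} we build, for each set $S$ of such ordinals, an ultrafilter $\U_S$ which is closed under intersections along the ladders at points of $S$, provided the construction has been guessed there. In Section \ref{sec.compare} we show that the Tukey type of $\U_S$ depends only on $S$ modulo a natural ideal, and not on any choice made in the construction. The main difficulty is that $\lozenge$ guesses a given construction only stationarily often. A Tukey map must therefore avoid the ladders at all other ordinals, and Lemma \ref{lem.branch} makes this possible.

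Several ingredients have precedents. Stationary sets were used to distinguish cofinal types in \cite{Tod}, and diamond was used to build ultrafilters below the top type in \cite{Mil}. Our successor step is the familiar one from the construction of maximal independent families and irresolvable spaces, whose relevance to Tukey types is shown in \cite{CZ}. The reflection argument in Section \ref{sec.embed} is adapted from the proofs by Hyttinen, Kulikov and Moreno \cite{HKM} and by Fernandes, Moreno and Rinot \cite{FMR} that inclusion modulo the nonstationary ideal is complete, under $V=L$ and under a strengthening of $\lozenge^*$ respectively.

\section{Notation and basic facts}

A map is Tukey exactly when preimages of bounded sets are bounded. A subfamily of an ultrafilter $\U$ is bounded exactly when its intersection belongs to $\U$. We write $A\sse^*B$ when $A\setminus B$ is finite. By ZFC$^-$ we mean ZFC without the power set axiom, formulated with collection and the well-ordering principle.

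We assume $\lozenge$, and hence CH, until the proof of Corollary \ref{cor.force}. Let $\Theta=2^{<\om_1}$, ordered by the initial segment relation $\sqsubseteq$. Fix a bijection $e:\om_1\to\Theta$ and put $\Theta_\gamma=e''\gamma$. A nonzero limit ordinal $\gamma$ is \emph{closed} if $\Theta_\gamma$ is closed under initial segments and its members have length less than $\gamma$. The closed ordinals form a club.

We use $\lozenge$ in the following standard form.

\begin{fact}\label{fact.models}
There are sets $E\sse Z\sse\om_1$ and pairs $(N_\delta,a_\delta)$, for $\delta\in E$, with the following properties.
\begin{enumerate}
\item Each $\delta\in E$ is closed, $a_\delta\sse\delta$, and $N_\delta$ is a countable transitive model of ZFC$^-$ in which $\delta=\om_1$. It contains $a_\delta$, $e\re\delta$ and $Z\cap\delta$, and it satisfies that $\delta\setminus Z$ is stationary.
\item For all $x\sse\om_1$ and $w\in H(\om_2)$ there is a countable $M\prec H(\om_2)$ containing $x$ and $w$ such that $\delta=M\cap\om_1$ is in $E$, the transitive collapse of $M$ is $N_\delta$, and $a_\delta=x\cap\delta$.
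\end{enumerate}
\end{fact}

\begin{proof}
Split a $\lozenge$-sequence according to whether its terms contain $0$. This gives a co-stationary set $Z$ on which $\lozenge$ holds. Take a $\lozenge$-sequence on $Z$ which guesses pairs $(\varepsilon_\delta,a_\delta)$, where $\varepsilon_\delta\sse\delta\times\delta$ and $a_\delta\sse\delta$. Let $E$ consist of those $\delta\in Z$ for which $(\delta,\varepsilon_\delta)$ is isomorphic to a transitive set $N_\delta$ satisfying (1).

Given $x$ and $w$, take a continuous chain $\langle M_\al:\al<\om_1\rangle$ of countable elementary submodels of $H(\om_2)$ containing $x,w,e,Z$, with $\al\sse M_\al$. Let $\pi$ be a bijection from $\om_1$ onto its union. For club many $\delta$ we have $\pi''\delta=M_\delta$ and $M_\delta\cap\om_1=\delta$. Choose such a $\delta\in Z$ at which both $x$ and the pullback of $\in$ under $\pi$ are guessed. Then $M_\delta$ is as required.
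\end{proof}

\begin{defn}
A set $S\sse E$ is \emph{negligible} if there are a function $\Phi:\om_1\to H(\om_1)$ and a club $C$ such that $\Phi\re\delta\notin N_\delta$ for all $\delta\in S\cap C$.
\end{defn}

The negligible sets form an ideal, which is proper by Fact \ref{fact.models}(2).

\begin{fact}\label{fact.code}
For each $\Phi:\om_1\to H(\om_1)$ there is $b\in2^{\om_1}$ such that, for $\delta\in E$, $b\re\delta\in N_\delta$ implies $\Phi\re\delta\in N_\delta$.
\end{fact}

\begin{proof}
On the interval $[\om\al,\om\al+\om)$, let $b$ code the membership relation on the transitive closure of $\{\Phi(\al)\}$. The decoding can be carried out in $N_\delta$.
\end{proof}

We also need a version of Cantor--Bendixson rank for subsets of $\Theta$. For $K\sse\Theta$ and $t\in\Theta$, let $K_t=\{u\in K:t\sqsubseteq u\}$, and let $K\dn$ be the set of initial segments of members of $K$. A nonempty set $Q\sse\Theta$ is \emph{perfect} if each member of $Q$ has two incomparable extensions in $Q$.

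\begin{defn}
A set $K\sse\Theta$ has \emph{rank at most $0$} if it is empty. It has \emph{rank at most $n+1$} if
\[
D_n(K)=\{t\in\Theta: K_t\text{ does not have rank at most }n\}
\]
is a union of finitely many chains.
\end{defn}

\begin{fact}\label{fact.rank}
\begin{enumerate}
\item The sets of rank at most $n$ are closed under subsets and finite unions, and they have rank at most $n+1$. Finite sets have rank at most $1$.
\item If $K$ has finite rank, then $K\dn$ has no perfect subset.
\item Suppose $K\in N_\delta$ and $K\sse\Theta_\delta$. The rank of $K$ is computed correctly in $N_\delta$. If it is at most $n+1$, then $N_\delta$ can write $D_n(K)$ as a finite union of chains, each closed under initial segments.
\end{enumerate}
\end{fact}

\begin{proof}
(1) is an immediate induction. For (2), use induction on the rank. Suppose $K$ has rank at most $n+1$ and $Q\sse K\dn$ is perfect. Since $Q$ is not covered by finitely many chains, there is $t\in Q\setminus D_n(K)$. Then $Q_t$ is a perfect subset of $K_t\dn$, a contradiction.

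For (3), note that $D=D_n(K)$ is a subset of $K\dn$ closed under initial segments. It is a finite union of chains if and only if its antichains have bounded finite size, and this is absolute. If $\{t_1,\dots,t_l\}$ is an antichain of largest size, then the sets $\{s\in D:s\text{ is comparable with }t_k\}$, for $1\le k\le l$, are the required chains.
\end{proof}

\section{Homogeneous ladders}\label{sec.ladders}

Throughout this section $\delta\in E$ is fixed and $N=N_\delta$. Clubs and stationary sets are members of $N$ and are understood in the sense of $N$.

\begin{lem}\label{lem.ladder}
There is an increasing sequence $\vec\gamma=\langle\gamma_j:j<\om\rangle$ of closed ordinals outside $Z$, with supremum $\delta$, which has the following properties.
\begin{enumerate}
\item[(H1)] Let $F:\delta^{<\om}\times\delta\to\delta$ be in $N$, with $F(s,\gamma)<\gamma$ for all infinite $\gamma$. Then for all large $m$, the value $F(\vec\gamma\re m,\gamma_k)$ is the same for all $k\ge m$.
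\item[(H2)] Let $F:\delta^{<\om}\times\delta\to\delta$ be in $N$. Then for all large $m$ and all $k\ge m$, $F(\vec\gamma\re m,\gamma_k)<\gamma_{k+1}$.
\item[(H3)] Let $c,h\in N$ be functions on $\delta$ whose values are subsets of $\Theta_\delta$, those of $c$ being chains. Suppose that for all large $j$, $h(\gamma_j)$ has finite rank and is disjoint from $\Theta_{\gamma_j}$. Let $b\in2^\delta\setminus N$ be such that each proper initial segment of $b$ lies in $c(\gamma_j)$ for all large $j$. Then only finitely many of the sets $h(\gamma_j)$ contain an initial segment of $b$.
\end{enumerate}
\end{lem}

\begin{proof}
Enumerate the functions in $N$ from $\delta^{<\om}\times\delta$ to $\delta$ as $F_i$, $i<\om$. Enumerate the pairs of functions described in the first sentence of (H3) as $(c_i,h_i)$, $i<\om$. For stationary $B$ and $t\in\Theta_\delta$, put
\[
B^i_t=\{\gamma\in B:t\in c_i(\gamma)\},\qquad T_i(B)=\{t\in\Theta_\delta:B^i_t\text{ is stationary}\}.
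\]
We choose the $\gamma_m$ together with a decreasing sequence of stationary sets $A_m$. Let $A_0$ be the set of closed ordinals in $\delta\setminus Z$. Given $\vec\gamma\re m$ and $A_m$, proceed in four steps.

\emph{Step 1.} Shrink $A_m$ to a stationary set $A$ such that, for each $i\le m$, all members of $A$ are closed under the function $F_i(\vec\gamma\re m,\cdot)$. Using the pressing down lemma in $N$, arrange also that this function is constant on $A$ if it is regressive at infinite ordinals.

\emph{Step 2.} For each $i\le m$ in turn, if $A$ has a stationary subset $B$ such that $T_i(B)$ is a chain, replace $A$ by $B$. Say that $i$ \emph{splits} at stage $m$ if there is no such subset.

Suppose $i$ splits and $B\sse A$ is stationary. Then $T_i(B)$ is perfect. Indeed, it is nonempty. If $t\in T_i(B)$, then $T_i(B^i_t)$ is not a chain and all its members are comparable with $t$, so it contains two incomparable extensions of $t$. Working in $N$, and using $e\re\delta$ to make choices, let $Q_i(B)$ be a countable perfect subset of $T_i(B)$.

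\emph{Step 3.} Let $\mathcal{A}$ be the least family which contains $A$, and contains $B^i_u$ whenever $B\in\mathcal{A}$, $i\le m$ splits, and $u\in Q_i(B)$. This family is countable in $N$. So we can choose $\gamma_m\in A$ such that $\Theta_{\gamma_m}$ includes all these sets $Q_i(B)$. We also take $\gamma_m$ above the earlier $\gamma_j$ and above the $m$th term of a fixed sequence cofinal in $\delta$.

\emph{Step 4.} Start with $B=A$, and consider in turn each $i\le m$ which splits. If $h_i(\gamma_m)$ has finite rank, use Fact \ref{fact.rank}(2) to pick $u\in Q_i(B)\setminus h_i(\gamma_m)\dn$, and replace $B$ by $B^i_u\in\mathcal{A}$. Let $A_{m+1}$ be the final value of $B$.

Step 1 gives (H1) and (H2). It also shows that every club contains $\gamma_j$ for all large $j$.

To verify (H3), let $(c,h)=(c_i,h_i)$ and let $b$ be as stated. Suppose that $i$ does not split at some stage $m\ge i$, so that $T_i(A)$ is a chain for the set $A$ of that stage. For each $t\in\Theta_\delta\setminus T_i(A)$ we have $t\notin c(\gamma_j)$ for all large $j$. Hence all proper initial segments of $b$ belong to $T_i(A)$. Then $b=\bigcup T_i(A)\in N$, a contradiction.

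So $i$ splits at every stage $m\ge i$. For large $m$, Step 4 provides $u\in\Theta_{\gamma_m}\setminus h(\gamma_m)\dn$ such that $u\in c(\gamma_k)$ for all $k>m$. This $u$ is comparable with every initial segment of $b$, so $u\sqsubseteq b$. Suppose $t\in h(\gamma_m)$ and $t\sqsubseteq b$. Then $t$ and $u$ are comparable. But $u\sqsubseteq t$ is impossible since $u\notin h(\gamma_m)\dn$, and $t\sqsubseteq u$ is impossible since $\gamma_m$ is closed and $t\notin\Theta_{\gamma_m}$.
\end{proof}

We fix one such ladder for each $\delta\in E$. By (H1), every function from $\delta$ to $\om$ in $N$ is eventually constant along the ladder. In particular, each subset of $\delta$ in $N$ either contains or omits all but finitely many $\gamma_j$.

The next lemma says that a set assembled along the ladder cannot approximate a branch which is unknown to $N$.

\begin{lem}\label{lem.branch}
Let $h\in N$ be a function on $\delta$ whose values are subsets of $\Theta_\delta$, and let $i<\om$. Suppose that for each $j\ge i$, $h(\gamma_j)$ is a subset of $\Theta_{\gamma_{j+1}}\setminus\Theta_{\gamma_j}$ of finite rank. Let $K=\bigcup_{j\ge i}h(\gamma_j)$.
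\begin{enumerate}
\item $K$ has finite rank.
\item If $b\in2^\delta$ and $b\re\xi\in K$ for cofinally many $\xi<\delta$, then $b\in N$.
\end{enumerate}
\end{lem}

\begin{proof}
The rank of $h(\gamma_j)$ is eventually constant. So there is an $m$ bounding the ranks of all $h(\gamma_j)$, $j\ge i$. Keeping $i$ and $m$ fixed, we prove the following by induction on $n$, for all $h$ satisfying the hypotheses with this bound $m$.

\begin{claim}
Suppose $h(\gamma_j)$ has rank at most $n$ for all large $j$. Then:
\begin{enumerate}
\item[(a)] $K$ has rank at most $m+n$.
\item[(b)] Suppose each proper initial segment of $b\in2^\delta$ lies in $h(\gamma_j)\dn$ for all large $j$. Then there is a function $c\in N$, whose values are chains in $\Theta_\delta$, such that each proper initial segment of $b$ lies in $c(\gamma_j)$ for all large $j$.
\end{enumerate}
\end{claim}

If $n=0$, then $K$ is a finite union of sets of rank at most $m$, and (b) is vacuous.

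Suppose that the ranks are eventually at most $n+1$. By Fact \ref{fact.rank}(3) and (H1), there are $l<\om$ and functions $c_1,\dots,c_l\in N$, whose values are chains closed under initial segments, such that
\[
D_n(h(\gamma_j))=c_1(\gamma_j)\cup\dots\cup c_l(\gamma_j)\quad\text{for all large }j.
\]
Let $c_k^*$ be the set of $t$ which lie in $c_k(\gamma_j)$ for all large $j$. It is a chain closed under initial segments. Put $D=c_1^*\cup\dots\cup c_l^*$. If $t\in\Theta_\delta\setminus D$, then by (H1), $h(\gamma_j)_t$ has rank at most $n$ for all large $j$. So the induction hypothesis applies to the function $\gamma\mapsto h(\gamma)_t$, and $K_t$ has rank at most $m+n$. For $t\notin\Theta_\delta$, the set $K_t$ is empty. Thus $D_{m+n}(K)\sse D$, which proves (a).

For (b), suppose first that all proper initial segments of $b$ lie in $D$. Then they all lie in a single $c_k^*$, and we take $c=c_k$. Otherwise, choose a proper initial segment $t$ of $b$ outside $D$, and apply the induction hypothesis to $\gamma\mapsto h(\gamma)_t$. This proves the Claim, and with it (1).

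Now let $b$ be as in (2). The members of $h(\gamma_j)$ have length less than $\gamma_{j+1}$. So for each $\xi<\delta$, infinitely many $h(\gamma_j)$ contain an initial segment of $b$ of length at least $\xi$. By (H1), $b\re\xi\in h(\gamma_j)\dn$ for all large $j$. Take $c$ from (b). Since the conclusion of (H3) fails for $c$, $h$ and $b$, we must have $b\in N$.
\end{proof}

\section{Ultrafilters built along ladders}\label{sec.construction}

Fix an enumeration $\langle X_\al:\al<\om_1\rangle$ of the subsets of $\om$, and a well-ordering of $H(\om_1)$ by which all choices in the construction are made. Let $S\sse E$. We construct an ultrafilter $\U_S$.

A \emph{pattern} is a function from a countable subset of $\om_1$ into $2$. Two patterns are \emph{compatible} if their union is a pattern. We shall choose disjoint sets $Y_\al^0,Y_\al^1\sse\om$ for $\al<\om_1$. The \emph{cell} of a pattern $p$ is
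\[
[p]=\bigcap_{\al\in\dom p}Y_\al^{p(\al)},
\]
where $[\emptyset]=\om$. Incompatible patterns have disjoint cells.

Along with these sets we construct increasing sequences of countable families $\PP_\al$ and $\BB_\al$, and sets $A_\al\in\{X_\al,\om\setminus X_\al\}$. We maintain the following conditions.
\begin{enumerate}
\item[(i)] $\PP_\al$ is a family of patterns with domains included in $\al$, and it contains all such finite patterns. It is closed under restriction to intervals and under unions of two compatible members. If $p\in\PP_\al$ and $\beta\le\al$, then $p\re\beta\in\PP_\beta$.
\item[(ii)] The cell $[p]$ is infinite for every $p\in\PP_\al$.
\item[(iii)] $\BB_\al$ is a family of subsets of $\om$ closed under finite intersections. For each $B\in\BB_\al$ there is $p\in\PP_\al$ with $[p]\sse^*B$.
\end{enumerate}
The \emph{history} of the construction is the function $H:\om_1\to H(\om_1)$ whose value at $\al$ lists $Y_\al^0$, $Y_\al^1$, $A_\al$, and enumerations of $\PP_\al$ and $\BB_\al$ indexed by $\om$. We write $\PP_{<\delta}=\bigcup_{\al<\delta}\PP_\al$, and likewise $\BB_{<\delta}$. A limit ordinal $\delta$ is \emph{active} if $\delta\in S$ and $H\re\delta\in N_\delta$.

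Start with $\PP_0=\{\emptyset\}$ and $\BB_0=\{\om\}$. At a limit ordinal $\delta$ which is not active, let $\PP_\delta=\PP_{<\delta}$ and $\BB_\delta=\BB_{<\delta}$.

\medskip
\emph{Successor stages.} Given $\PP_\al$ and $\BB_\al$, let
\[
O=\{q\in\PP_\al:[q]\cap X_\al\text{ is finite}\},\qquad Y=X_\al\cup\bigcup_{q\in O}[q].
\]
The set $Y$ has infinite intersection with $[p]$ for every $p\in\PP_\al$. Since $\PP_\al$ is countable, we can split $Y$ into two disjoint sets $Y_\al^0$ and $Y_\al^1$ with the same property. Let $\PP_{\al+1}$ consist of the patterns $p$ with $\dom p\sse\al+1$ and $p\re\al\in\PP_\al$. Then (i) and (ii) hold.

Let $p\in\PP_\al$. If $p$ is compatible with some $q\in O$, then $[p\cup q]\sse^*\om\setminus X_\al$. If not, then $[p]\cap Y\sse X_\al$, so the cell of $p\cup\{(\al,0)\}$ is included in $X_\al$. Thus for each $B\in\BB_\al$, one of $B\cap X_\al$ and $B\setminus X_\al$ almost includes the cell of a member of $\PP_{\al+1}$. As $\BB_\al$ is closed under finite intersections, one of these two alternatives holds for all $B\in\BB_\al$. Choose $A_\al$ accordingly and put
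\[
\BB_{\al+1}=\BB_\al\cup\{B\cap A_\al:B\in\BB_\al\}.
\]
Then (iii) holds.

\medskip
\emph{Active stages.} Let $\delta$ be active, with ladder $\vec\gamma$. Let $\PP_\delta$ consist of all patterns
\begin{equation}\label{eq.pattern}
p=r\cup\bigcup_{j\ge i}h(\gamma_j)
\end{equation}
such that
\begin{itemize}
\item $i<\om$, $r\in\PP_{<\delta}$ and $\dom r\sse\gamma_i$;
\item $h\in N_\delta$ is a function on $\delta$;
\item for each $j\ge i$, $h(\gamma_j)\in\PP_{<\delta}$ and $\dom h(\gamma_j)\sse[\gamma_j,\gamma_{j+1})$.
\end{itemize}
Let
\[
\BB_\delta=\Big\{\bigcap_{j<\om}h(\gamma_j): h\in N_\delta,\ h:\delta\to\BB_{<\delta}\Big\}.
\]

\begin{lem}
If $\delta$ is active, then $\PP_\delta$ and $\BB_\delta$ are countable, include $\PP_{<\delta}$ and $\BB_{<\delta}$ respectively, and satisfy (i)--(iii).
\end{lem}

\begin{proof}
Both families are countable because $N_\delta$ is. Constant functions $h$ give the two inclusions.

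(i) In \eqref{eq.pattern} we can increase $i$ at will, by absorbing finitely many of the $h(\gamma_j)$ into $r$. This reduces the assertions about restrictions to the corresponding ones for $r$. For the union of two compatible patterns, use a common $i$ and the function $\gamma\mapsto h(\gamma)\cup h'(\gamma)$.

(ii) Let $p$ be as in \eqref{eq.pattern}. For $s\in\delta^m$ and $\gamma<\delta$, put
\[
q(s,\gamma)=r\cup\bigcup_{i\le j<m}h(s_j)\cup h(\gamma).
\]
Let $F(s,\gamma)$ be the least element of $[q(s,\gamma)]\setminus m$ if $q(s,\gamma)\in\PP_{<\delta}$, and $0$ otherwise. Then $F\in N_\delta$, since $H\re\delta\in N_\delta$. If $i\le m\le k$, then $q(\vec\gamma\re m,\gamma_k)\in\PP_{<\delta}$. By (H1), for each large $m$ there is a single $n\ge m$ which lies in $[q(\vec\gamma\re m,\gamma_k)]$ for all $k\ge m$. This $n$ belongs to $[p]$. Hence $[p]$ is infinite.

(iii) Taking pointwise intersections of functions shows that $\BB_\delta$ is closed under finite intersections. Let $h:\delta\to\BB_{<\delta}$ be in $N_\delta$. Working in $N_\delta$, choose for each $s\in\delta^m$ and $\gamma<\delta$ a pattern $p(s,\gamma)\in\PP_{<\delta}$ and a number $n(s,\gamma)$ such that
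\[
[p(s,\gamma)]\setminus n(s,\gamma)\sse h(\gamma)\cap\bigcap_{j<m}h(s_j).
\]
No $\gamma_k$ is active, because $\gamma_k\notin Z$. So $p(s,\gamma_k)\re\gamma_k\in\PP_{<\gamma_k}$. This restriction is determined by the least $\al<\gamma_k$ for which it lies in $\PP_\al$, together with its first position in the enumeration of $\PP_\al$. Apply (H1) to these two functions, extended by the value $0$ where they are undefined, and to $n(s,\gamma)$. Apply (H2) to the least $\al$ with $p(s,\gamma)\in\PP_\al$. We obtain $m$, $n$ and $r\in\PP_{<\delta}$ such that, with $s=\vec\gamma\re m$, for all $k\ge m$,
\[
p(s,\gamma_k)\re\gamma_k=r,\qquad n(s,\gamma_k)=n,\qquad \dom p(s,\gamma_k)\sse\gamma_{k+1}.
\]
The function $\gamma\mapsto p(s,\gamma)\re[\gamma,\delta)$ is in $N_\delta$. It witnesses that $p=\bigcup_{k\ge m}p(s,\gamma_k)$ belongs to $\PP_\delta$. Finally, $[p]\setminus n\sse\bigcap_{j<\om}h(\gamma_j)$.
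\end{proof}

This completes the construction. Let $\PP=\PP_{<\om_1}$, and let $\U_S$ be the filter generated by $\BB=\BB_{<\om_1}$. Its members are infinite by (ii) and (iii), and $A_\al\in\BB_{\al+1}$ for every $\al$. So $\U_S=\{A_\al:\al<\om_1\}$ is a nonprincipal ultrafilter.

Since $Y_\al^0$ and $Y_\al^1$ are disjoint, the complement of at least one of them belongs to $\U_S$. Let $W_\al$ be such a complement.

\begin{lem}\label{lem.markers}
\begin{enumerate}
\item For each $A\in\U_S$ there is $p\in\PP$ such that $\{\al:A\sse^*W_\al\}\sse\dom p$.
\item If $p\in\PP$, $\delta$ is a nonzero limit ordinal, and $\dom p\cap\delta$ is cofinal in $\delta$, then $\delta$ is active.
\item If $p\in\PP$, then $e''\dom p$ has finite rank.
\item Let $\delta$ be active, $p\in\PP_\delta$ and $b\in2^\delta$. If $b\re\xi\in e''\dom p$ for cofinally many $\xi<\delta$, then $b\in N_\delta$.
\end{enumerate}
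\end{lem}

\begin{proof}
(1) Take $p\in\PP$ with $[p]\sse^*A$. Suppose $\al\notin\dom p$ and $W_\al=\om\setminus Y_\al^i$. Then $p\cup\{(\al,i)\}\in\PP$. Its cell is infinite, almost included in $A$, and disjoint from $W_\al$.

(2) By (i), $p\re\delta\in\PP_\delta$. Its domain is cofinal in $\delta$, so $\PP_\delta\ne\PP_{<\delta}$.

(3) Use induction on the stage at which $p$ appears. A successor stage adds one point to the domain. At an active stage, write $p$ as in \eqref{eq.pattern} and apply Lemma \ref{lem.branch}(1) to $\gamma\mapsto e''\dom h(\gamma)$. Here the value is taken to be empty unless $h(\gamma)$ is a pattern with domain included in $\delta$.

(4) Apply Lemma \ref{lem.branch}(2) to the same function. The members of $e''\dom r$ have length less than $\gamma_i$, so they do not affect the hypothesis.
\end{proof}

\section{Comparing the Tukey types of the ultrafilters $\U_S$}\label{sec.compare}

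Superscripts now indicate the construction to which an object belongs. The ladders and the models $N_\delta$ are common to all the constructions.

\begin{thm}\label{thm.compare}
For $S,T\sse E$, we have $\U_T\le_T\U_S$ if and only if $S\setminus T$ is negligible.
\end{thm}

\begin{proof}
Suppose first that $S\setminus T$ is not negligible, and let $f:\U_T\to\U_S$ be any map. For each $\gamma<\om_1$ choose $h(\gamma)\in\BB^S$ with $h(\gamma)\sse f(W^T_\gamma)$. For club many $\delta$, $h$ maps $\delta$ into $\BB^S_{<\delta}$. Since $S\setminus T$ is not negligible, there is such a $\delta\in S\setminus T$ for which $N_\delta$ contains both $h\re\delta$ and $H^S\re\delta$. This $\delta$ is active for $S$. If $\vec\gamma$ is its ladder, then $\bigcap_jh(\gamma_j)\in\BB^S_\delta$. So $\{f(W^T_{\gamma_j}):j<\om\}$ is bounded in $\U_S$.

On the other hand, $\delta$ is not active for $T$. By Lemma \ref{lem.markers}(1) and (2), $\{W^T_{\gamma_j}:j<\om\}$ is unbounded in $\U_T$. Thus $f$ is not a Tukey map.

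Now suppose that $S\setminus T$ is negligible, as witnessed by $\Phi$ and a club $C_0$. By Fact \ref{fact.code} there is $b\in2^{\om_1}$ such that, for $\delta\in E$, if $b\re\delta\in N_\delta$ then $N_\delta$ contains $\Phi\re\delta$, $H^T\re\delta$ and $C_0\cap\delta$. Consequently:
\begin{equation}\label{eq.active}
\text{if }\delta\in S\cap C_0\text{ and }b\re\delta\in N_\delta,\text{ then }\delta\text{ is active for }T.
\end{equation}
Let $C$ be the club of closed ordinals $\xi\in C_0$ such that $b\re\eta\in\Theta_\xi$ for all $\eta<\xi$. Enumerate it increasingly as $\langle\xi_\al:\al<\om_1\rangle$, and put
\[
\tau(\al)=e^{-1}(b\re\xi_\al).
\]
Then $\al\le\xi_\al\le\tau(\al)<\xi_{\al+1}$. For a pattern $p$, let
\[
J(p)=\bigcap\{A^T_\al:\tau(\al)\in\dom p\},
\]
where the empty intersection is $\om$.

\begin{claim}
If $p\in\PP^S_\eta$, then $J(p)$ includes a member of $\BB^T_\eta$.
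\end{claim}

We prove this by induction on $\eta$. The case $\eta=0$ is trivial. If $p\in\PP^S_{\eta+1}$, then $J(p)$ is either $J(p\re\eta)$, or $J(p\re\eta)\cap A^T_\al$ where $\tau(\al)=\eta$. In the second case $\al\le\eta$, so $A_\al^T\in\BB^T_{\eta+1}$.

Let $p\in\PP^S_\delta$, where $\delta$ is a limit ordinal. If $\dom p\cap\ran\tau\sse\beta$ for some $\beta<\delta$, then $J(p)=J(p\re\beta)$ and the induction hypothesis applies. So suppose that $\dom p\cap\ran\tau$ is cofinal in $\delta$. Then $\delta\in C$, and $\delta$ is active for $S$. Moreover, $b\re\xi\in e''\dom p$ for cofinally many $\xi<\delta$. Lemma \ref{lem.markers}(4) gives $b\re\delta\in N_\delta$. By \eqref{eq.active}, $\delta$ is active for $T$.

From $b\re\delta$, $e\re\delta$ and $C_0\cap\delta$, the model $N_\delta$ computes $C\cap\delta$ and the set of pairs $(\al,\tau(\al))$ with $\tau(\al)<\delta$. It also contains $H^T\re\delta$. Hence it computes $J(q)$ for all patterns $q\in N_\delta$ with domain included in $\delta$.

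Write $p=r\cup\bigcup_{j\ge i}h(\gamma_j)$ as in \eqref{eq.pattern}. Define $h':\delta\to\BB^T_{<\delta}$ in $N_\delta$ as follows. If $h(\gamma)$ is a pattern with domain included in $\delta$, and $J(h(\gamma))$ includes a member of $\BB^T_{<\delta}$, let $h'(\gamma)$ be the first such member. Otherwise let $h'(\gamma)=\om$. By the induction hypothesis, $h'(\gamma_j)\sse J(h(\gamma_j))$ for all $j\ge i$, and there is $B\in\BB^T_{<\delta}$ with $B\sse J(r)$. Since $\delta$ is active for $T$, the set
\[
B\cap\bigcap_{j<\om}h'(\gamma_j)
\]
belongs to $\BB^T_\delta$. It is included in $J(p)$, and the Claim is proved.

For $A\in\U_T$, let $\al$ be least with $A=A^T_\al$, and put $f(A)=W^S_{\tau(\al)}$. Suppose that $\mathcal{X}\sse\U_T$ and $f''\mathcal{X}$ is bounded in $\U_S$. By Lemma \ref{lem.markers}(1), the ordinals $\tau(\al)$ associated with the members of $\mathcal{X}$ all lie in the domain of a single $p\in\PP^S$. Then $J(p)\sse\bigcap\mathcal{X}$, and $J(p)\in\U_T$ by the Claim. So $\mathcal{X}$ is bounded, and $f$ is a Tukey map.
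\end{proof}

\begin{rem}
The last paragraph needs only that $f''\mathcal{X}$ is bounded in $(\U_S,\supseteq^*)$. Taking $T=S$, and recalling that $(\U,\supseteq^*)\le_T(\U,\supseteq)$ always holds, we get $(\U_S,\supseteq)\equiv_T(\U_S,\supseteq^*)$. Therefore Theorem \ref{main} and its corollaries also hold for the ordering $\supseteq^*$ studied in \cite{Mil}, that is, for the cofinal types of local bases in $\beta\om\setminus\om$.
\end{rem}

\section{Embedding quasi-orders into the Tukey types}\label{sec.embed}

It remains to reduce an arbitrary analytic quasi-order to inclusion modulo negligible sets.

\begin{proof}[Proof of Theorem \ref{main}]
Let $R$ be defined over $H(\om_2)$ by $\varphi(x,y,z)=\exists w\,\psi(x,y,z,w)$, where $\psi$ is $\Delta_0$. For $x\sse\om_1$, let $G_x$ be the set of $\delta\in E$ such that $x\cap\delta$ and $z\cap\delta$ belong to $N_\delta$, and $N_\delta$ satisfies both of the following:
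\begin{itemize}
\item $\varphi(\cdot,\cdot,z\cap\delta)$ defines a transitive relation on the subsets of $\delta$;
\item $\varphi(a_\delta,x\cap\delta,z\cap\delta)$.
\end{itemize}
Put $\mathcal{V}_x=\U_{E\setminus G_x}$. By Theorem \ref{thm.compare}, $\mathcal{V}_x\le_T\mathcal{V}_y$ if and only if $G_x\setminus G_y$ is negligible.

Suppose $x\mathrel{R}y$, with witness $w$. Let $Q$ be a transitive set of size $\aleph_1$ containing $\om_1,x,y,z,w$, and let $\pi:\om_1\to Q$ be a bijection. For club many $\delta$, the set $\pi''\delta$ is an elementary submodel of $Q$ which contains these five sets and meets $\om_1$ in $\delta$. Its transitive collapse then contains $x\cap\delta$, $y\cap\delta$, $z\cap\delta$, and a witness to $\varphi(x\cap\delta,y\cap\delta,z\cap\delta)$. Let
\[
\Phi(\al)=\{(\beta,\beta')\in\al\times\al:\pi(\beta)\in\pi(\beta')\}.
\]
If $\delta\in E$ is in this club and $\Phi\re\delta\in N_\delta$, then the collapse belongs to $N_\delta$. So $N_\delta\models\varphi(x\cap\delta,y\cap\delta,z\cap\delta)$. If such a $\delta$ is in $G_x$, then it is in $G_y$, by transitivity in $N_\delta$. Hence $G_x\setminus G_y$ is negligible.

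Suppose that $x\mathrel{R}y$ fails, and let $\Phi:\om_1\to H(\om_1)$ and a club $C$ be given. Apply Fact \ref{fact.models}(2) to $x$ and the tuple $(y,z,\Phi,C)$. The resulting $\delta$ lies in $C$, and $\Phi\re\delta\in N_\delta$. By elementarity, $\varphi(\cdot,\cdot,z\cap\delta)$ defines a quasi-order in $N_\delta$, in which $x\cap\delta$ is not below $y\cap\delta$. Since $a_\delta=x\cap\delta$, we have $\delta\in G_x\setminus G_y$. Hence $G_x\setminus G_y$ is not negligible.

Finally, $G_x\cap(\al+1)$ depends only on $x\cap\al$, and $A_\al^S$ depends only on $S\cap(\al+1)$. This gives the last assertion of the theorem.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor.embed}]
We code structures of size at most $\aleph_1$ by subsets of $\om_1$. A quasi-order on codes is extended to all subsets of $\om_1$ by letting each non-code be related only to itself.

(1) We have $D\le_TD'$ if and only if there are maps $f:D\to D'$ and $g:D'\to D$ such that $f(d)\le d'$ implies $d\le g(d')$. So $\le_T$ is analytic, and Theorem \ref{main} applies.

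(2) It suffices to find an analytic quasi-order into which every partial order of size at most $\aleph_2$ embeds. To place the image below a type other than the top one, first add a two-element chain above the given partial order.

Consider structures $(I,<,\preceq)$ of size at most $\aleph_1$, where $<$ is a well-ordering with a last element and $\preceq$ is a partial order. Write $u\sqsubseteq v$ if $u$ is isomorphic to a $<$-initial segment of $v$. Write $u\to v$ if one of $u,v$ is $\sqsubseteq$ the other and, within the longer structure, the last element of $u$ is $\preceq$ the last element of $v$. The transitive closure $R$ of $\to$ is an analytic quasi-order.

Let $P$ be a partial order whose underlying set is an ordinal at most $\om_2$. For $\al\in P$, let $u_\al=(\al+1,<,\le_P)$. Then $u_\al\to u_\beta$ if and only if $\al\le_P\beta$. We check that the same is true of $R$. Take a shortest path
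\[
u_\al=v_0\to v_1\to\dots\to v_n=u_\beta .
\]
There is no $k$ with $0<k<n$ such that both $v_{k-1}\sqsubseteq v_k$ and $v_{k+1}\sqsubseteq v_k$, since then $v_{k-1}\to v_{k+1}$. Consecutive terms are $\sqsubseteq$-comparable, so it follows that each $v_k$ satisfies $v_k\sqsubseteq u_\al$ or $v_k\sqsubseteq u_\beta$. Thus each $v_k$ is isomorphic to some $u_\xi$, and $\al\le_P\beta$ by transitivity in $P$.

(3) follows from (2), since there are only $2^{\cont}$ ultrafilters on $\om$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor.force}]
Here we assume only CH. Let $\mathbb{Q}$ consist of the conditions $q=(\al_q,\langle x^q_p:p\in I_q\rangle)$, where $\al_q<\om_1$, $I_q\sse P$ is countable, and each $x_p^q\sse\al_q$. Say that $q'$ extends $q$ if
\begin{itemize}
\item $\al_q\le\al_{q'}$ and $I_q\sse I_{q'}$;
\item $x_p^{q'}\cap\al_q=x_p^q$ for all $p\in I_q$;
\item $x_p^{q'}\setminus\al_q\sse x_{p'}^{q'}$ whenever $p\le_Pp'$ are in $I_q$.
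\end{itemize}
The union of a descending $\om$-sequence of conditions is a lower bound for it. Two conditions with the same $\al_q$ are compatible if they agree on their common indices. So CH and the $\Delta$-system lemma show that $\mathbb{Q}$ is $\aleph_2$-c.c.

The generic filter gives sets $x_p\sse\om_1$, for $p\in P$. If $p\le_Pp'$, then $x_p\setminus x_{p'}$ is countable. Any condition $q$ with $p\in I_q$ can be extended by adding $\al_q$ to $x_r$ for exactly those $r\in I_q$ with $p\le_Pr$. By density, $x_p\setminus x_{p'}$ is uncountable whenever $p\not\le_Pp'$. Thus $P$ embeds into inclusion modulo countable sets, which is an analytic quasi-order.

Now force with the product of $\mathbb{Q}$ and the forcing which adds a subset of $\om_1$ by countable conditions. The product is $\sigma$-closed and $\aleph_2$-c.c., and the second factor forces $\lozenge$ (see \cite[Chapter VII]{Kunen}). Apply Theorem \ref{main} in the extension.
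\end{proof}

\section{Concluding remarks and problems}

Some hypothesis beyond ZFC is necessary for our results, by \cite{CZ}. The proof uses $\lozenge$ in an essential way, since the ladders are chosen before the Tukey maps which they defeat.

\begin{question}
Does CH alone imply that every partial order of size $\cont^+$ embeds into the Tukey types of ultrafilters on $\om$? Does Martin's Axiom?
\end{question}

Theorem \ref{main} describes the suborders of the Tukey order on ultrafilters. It does not describe the initial segments.

\begin{question}
Assume $\lozenge$. Is every nonprincipal ultrafilter which is Tukey below $\U_S$ Tukey equivalent to some $\U_T$?
\end{question}

We now know that the Tukey order on nonprincipal ultrafilters can consist of a single point, and that it can be universal. The following form of Isbell's question is not settled here.

\begin{question}
Can the number of Tukey types of nonprincipal ultrafilters on $\om$ be finite and greater than one?
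\end{question}

\end{document}
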